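\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\eps{\epsilon}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\fG{\mathfrak G}
\def\fM{\mathfrak M}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{$G_2$-instantons and $Spin(7)$-instantons on arbitrary bundles over product manifolds and mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
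Let $X$ be a closed $6$-manifold with a half-closed $SU(3)$-structure. Wang proved that $G_2$-instantons on a pullback Hermitian bundle over $X\times S^1$ reduce to Hermitian Yang-Mills connections on $X$. We treat all principal bundles with compact structure group, over $X\times S^1$ and over mapping tori. According as one characteristic number is negative, zero or positive, there is no instanton, every instanton reduces, or no instanton reduces. In the zero case we determine the moduli space up to homeomorphism. We then show that the positive case occurs: we construct irreducible $G_2$-instantons on $X\times S^1$, with $X$ of holonomy $SU(3)$, which do not reduce to $X$. The parallel statements hold for $Spin(7)$-instantons, with examples on $M\times S^1$ where $M$ has holonomy $G_2$.
\end{abstract}

\section{Introduction}
\subsection{Motivation and background}
In the programs of Donaldson-Thomas \cite{DT} and Donaldson-Segal \cite{DS}, an instanton on a cylinder $Y\times\R$ of dimension $7$ or $8$ is a gradient line of a Chern-Simons functional on $Y$. An instanton on $Y\times S^1$ is a gradient line that closes up modulo gauge. Wang \cite[Theorem 1.17]{Wang} showed that on a Hermitian vector bundle pulled back from $Y$, all such lines are stationary modulo gauge. He called these instantons \emph{iso-trivial}, and described their moduli space in terms of the one on $Y$. Galt and Ma \cite{GM} later studied Riemannian products with a parallel form of codimension $4$. They gave a topological criterion on the bundle for dimension reduction, and described the moduli spaces when it holds.

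These results leave open whether a condition on the bundle is needed at all when $Y$ has full holonomy $SU(3)$ or $G_2$. On a flat torus there are abelian instantons that do not reduce. With full holonomy there are none, because $b_1(Y)=0$, and we know of no earlier non-abelian example.

This paper does two things. It extends the theorem of \cite{Wang} to an if-and-only-if statement for all bundles, all compact groups and all mapping tori, still allowing torsion. It then answers the question above, in both dimensions, by constructing instantons that do not reduce. The second part is the main new contribution.

\subsection{Building blocks}
\begin{Def}\label{Def base}
Let $Y$ be a closed connected manifold with a closed form $H$ of one of the following two kinds.
\begin{itemize}
\item $Y=X$ has dimension $6$ and an $SU(3)$-structure $(\omega,\Omega)$, normalized by $\omega^3/6=\frac14\re\Omega\wedge\im\Omega$. It is half-closed, that is, $H=\re\Omega$ is closed.
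\item $Y=M$ has dimension $7$ and a $G_2$-structure $\phi$ such that $H=\psi=\star\phi$ is closed.
\end{itemize}
Let $f$ be a diffeomorphism of $Y$ preserving the structure, and let $\ell>0$. The mapping torus
\[N=(Y\times\R)\big/\,(p,t)\sim(f(p),t+\ell)\]
has the metric $dt^2+g_Y$ and the orientation $dt\wedge vol_Y$. It carries the $G_2$-structure $\phi_N=dt\wedge\omega+\re\Omega$ in the first case, and the $Spin(7)$-structure $\Psi=dt\wedge\phi+\psi$ in the second. For $f=id$ we have $N=Y\times S^1$.
\end{Def}

Let $G\subset U(m)$ be a closed subgroup, and put $\langle\xi,\xi'\rangle=-\tr\xi\xi'$ on its Lie algebra. Let $P\to N$ be any principal $G$-bundle, and let $Q\to Y$ be its restriction to $t=0$. We split the curvature of a connection $A$ on $P$ as
\[F_A=dt\wedge E_A+F_Y,\qquad E_A=\iota_{\partial_t}F_A .\]
By Chern-Weil theory the \emph{charge}
\begin{equation}\label{equ charge}
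\kappa(P)=-\frac12\int_N\langle F_A\wedge F_A\rangle\wedge H=-4\pi^2\int_N ch_2(P\times_G\C^m)\cup[H]
\end{equation}
does not depend on $A$. It vanishes if $P$ is pulled back from $Y$.

\subsection{Iso-trivial connections}
Let $\fG$ be the gauge group of $Q$, and let $\Gamma_B\subset\fG$ be the stabilizer of a connection $B$. We call $B$ irreducible if $\Gamma_B$ is the center $Z(G)$. Let $\fG_f$ be the set of automorphisms of $Q$ that cover $f$. Each $u\in\fG_f$ defines a bundle
\[P_u=(Q\times\R)\big/\,(q,t)\sim(u(q),t+\ell)\]
over $N$. If $u^*B=B$, the pullback of $B$ descends to a connection $A_{B,u}$ on $P_u$. We write $\fG_f(P)=\{u\in\fG_f:P_u\cong P\}$.

\begin{Def}
A connection is \emph{iso-trivial with respect to $B$} if it is isomorphic to some $A_{B,u}$.
\end{Def}

On a pullback bundle over $Y\times S^1$ this is the notion of \cite{Wang}. His ``broken gauge'' is given by parallel transport along $t$.

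\subsection{Instantons and their moduli spaces}
A connection $B$ over $X$ is \emph{Hermitian Yang-Mills with slope $\mu$} if $F_B$ has type $(1,1)$ and $F_B\lrcorner\,\omega=\mu$, where $\mu$ is a constant $G$-invariant element of the Lie algebra. A \emph{$G_2$-instanton} satisfies $F_A\wedge\psi=0$, and a \emph{$Spin(7)$-instanton} satisfies $\star(F_A\wedge\Psi)=-F_A$. On a $7$-dimensional $N$, we call $A$ a \emph{projective $G_2$-instanton} if $\star(F_A\wedge\star\phi_N)=\mu\,dt$ for some such $\mu$. This agrees with \cite{Wang} under his assumptions $G=U(m)$, $f=id$ and $H^1(X,\R)=0$.

We consider three pairs of equations.
\begin{center}
\begin{tabular}{c|l|l}
 & on $N$ & on $Y$\\ \hline
$\mathbb I$ & $G_2$-instanton & Hermitian Yang-Mills, slope $0$\\
$\mathbb{II}$ & $Spin(7)$-instanton & $G_2$-instanton\\
$\mathbb{III}$ & projective $G_2$-instanton & Hermitian Yang-Mills
\end{tabular}
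\end{center}
In each case $\fM_N(P)$ and $\fM_Y(Q)$ denote the spaces of solutions modulo gauge. We also put
\[\mathfrak I(P)=\{(B,u):[B]\in\fM_Y(Q),\ u\in\fG_f(P),\ u^*B=B\}\big/\fG,\]
where $g\in\fG$ sends $(B,u)$ to $(g^*B,g^{-1}ug)$. As in \cite{Wang}, we use the quotient of the topology of uniform convergence. The gauge groups act isometrically, so a sequence of classes converges exactly when suitable representatives converge uniformly.

\subsection{Main statement}
\begin{thm}\label{Thm main}
Let $N$ be as in Definition \ref{Def base}, and let $P\to N$ be any principal $G$-bundle.

\medskip\noindent$\mathbb I$: For $Y=X$ the following holds.
\begin{enumerate}
\item Every $G_2$-instanton $A$ on $P$ satisfies $\|E_A\|_{L^2}^2=\kappa(P)$. If $\kappa(P)<0$, there is none. If $\kappa(P)=0$, the $G_2$-instantons are exactly the connections that are iso-trivial with respect to a Hermitian Yang-Mills connection of slope $0$. If $\kappa(P)>0$, no $G_2$-instanton is iso-trivial.
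\item If $\kappa(P)=0$, then $(B,u)\mapsto A_{B,u}$ induces a homeomorphism $\mathfrak I(P)\to\fM_N(P)$. The restriction map $\rho:\fM_N(P)\to\fM_Y(Q)$ is continuous, and $\rho^{-1}[B]$ is homeomorphic to $\{u\in\fG_f(P):u^*B=B\}$ modulo conjugation by $\Gamma_B$. For $f=id$,
\[\rho^{-1}\big(\fM_Y^{irred}(Q)\big)\cong\big(Z(G)\cap\fG_{id}(P)\big)\times\fM_Y^{irred}(Q).\]
\item If $\re\Omega$ is exact, then $\kappa(P)=0$ for all $P$. If $d\Omega=0$, there is a countable set of phases, independent of $G$ and $P$, such that for any other phase $\vartheta$ all $G_2$-instantons defined by $(\omega,e^{i\vartheta}\Omega)$ are iso-trivial.
\item There are a simply connected Calabi-Yau $3$-fold $(X,\omega,\Omega)$ with holonomy $SU(3)$, and an $SO(3)$-bundle $P\to X\times S^1$ with $\kappa(P)>0$, such that $P$ carries an irreducible $G_2$-instanton.
\end{enumerate}

\noindent$\mathbb{II}$: For $Y=M$ the following holds.
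\begin{enumerate}
\item Statement $\mathbb I.1$ holds for $Spin(7)$-instantons on $N$ and $G_2$-instantons on $M$.
\item So does statement $\mathbb I.2$.
\item If $\psi$ is exact, then $\kappa(P)=0$ for all $P$.
\item There are a simply connected $(M,\phi)$ with holonomy $G_2$, and an $SO(3)$-bundle $P\to M\times S^1$ with $\kappa(P)>0$, such that $P$ carries an irreducible $Spin(7)$-instanton.
\end{enumerate}

\noindent$\mathbb{III}$: Statements $\mathbb I.1$--$\mathbb I.3$ hold for projective $G_2$-instantons and Hermitian Yang-Mills connections of any slope.
\end{thm}

\begin{rmk}\label{Rmk Wang}
For $G=U(m)$, $f=id$ and $P$ a pullback, statements 1 and 2 give all three parts of Wang's theorem; see the end of Section \ref{section top}. They also show that a $U(m)$-bundle over $Y\times S^1$ of charge zero that carries an instanton must be a pullback. For torsion-free products, statements 1 and 2 overlap with \cite{GM}, and we claim no priority for them in that case.
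\end{rmk}

\begin{rmk}
Complexifying the examples in $\mathbb I.4$ and $\mathbb{II}.4$ gives instantons on Hermitian vector bundles of rank $3$. Hence the pullback hypothesis of \cite{Wang} cannot simply be dropped, even for full holonomy, and the countable set in $\mathbb I.3$ can be non-empty. The examples exist on Kummer constructions for all sufficiently small values of the gluing parameter. The length of the circle is determined by the construction; one can make it $2\pi$ by rescaling $N$. We do not describe the whole moduli space when $\kappa(P)>0$.
\end{rmk}

\subsection{Ideas of the proof}
Step 1: Statements 1 and 3 follow from a pointwise identity for $\langle F_A\wedge F_A\rangle\wedge H$. This is the Chern-Weil form of the monotonicity of the Chern-Simons functional used in \cite{Wang}. A similar argument on Calabi-Yau $4$-folds is due to Lewis \cite{Lewis}.

Step 2: For statement 2, we let the bundle $P_u$ vary with $u$. This removes the need to join $u$ to the identity, which is where \cite{Wang} uses $G=U(m)$.

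Step 3: For statement 4, we start from an $O(2)$-instanton of constant curvature on a flat orbifold, with $E_A\neq0$. We glue in an abelian instanton on the Eguchi-Hanson space along the singular set. This scheme is due to Walpuski \cite{Walpuski} for flat connections and to Platt \cite{PlattInst} for non-flat ones; see also \cite{Gutwein,GPTW,Lewis}. The theorems of \cite{Walpuski,PlattInst} require a rigid orbifold connection, whereas ours is obstructed. We cancel the obstruction by varying the length of the circle and, for $X$, the phase of $\Omega$. For the linear theory we use the classical ground state substitution, with an explicit supersolution on the Eguchi-Hanson space, in place of weighted H\"older spaces.

\subsection{Simple examples}
\begin{cor}\label{Cor examples}
\begin{enumerate}
\item Let $Y$ be a strictly nearly K\"ahler $6$-manifold, with $d\omega=3\re\Omega$, or a nearly parallel $G_2$-manifold, with $d\phi=4\psi$. Then every instanton on every bundle over every mapping torus of $Y$ is iso-trivial.
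\item Statements 1 and 2 of Theorem \ref{Thm main} apply to every closed connected torsion-free $G_2$- or $Spin(7)$-manifold with $b_1>0$.
\end{enumerate}
\end{cor}

Section \ref{section iso} treats iso-trivial connections. Statements 1 and 3 and the corollary are proved in Section \ref{section charge}, statement 2 in Section \ref{section top}, and statement 4 in Section \ref{section gluing}. The Appendix contains a routine estimate for the Calabi-Yau metric.

\section{Preliminaries on iso-trivial connections}\label{section iso}
\begin{lem}\label{lem iso}
\begin{enumerate}
\item A connection $A$ on $P$ is iso-trivial if and only if $E_A=0$. In that case $A\cong A_{B,u}$, where $B=A|_{t=0}$ and $u=u_A$ is parallel transport once around $N$.
\item The isomorphisms from $A_{B',u'}$ to $A_{B,u}$ correspond to the elements $g\in\fG$ with $B'=g^*B$ and $u'=g^{-1}ug$. In particular, the stabilizer of $A_{B,u}$ is the centralizer of $u$ in $\Gamma_B$.
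\end{enumerate}
\end{lem}
\begin{proof}
Pull $P$ back to $Y\times\R$, and identify it with $Q\times\R$ by parallel transport along $t$. Then $A$ becomes a path $B_t$ of connections on $Q$, and $E_A=\partial_tB_t$. The deck transformation preserves the horizontal lift of $\partial_t$, so it has the form $(q,t)\mapsto(u(q),t+\ell)$. If $E_A=0$, then $B_t=B$ and $u^*B=B$. The converse is clear.

An isomorphism as in 2 lifts to an automorphism of $Q\times\R$ preserving $\partial_t$, that is, to a $t$-independent $g$. The two equations say that $g$ matches the connections and the deck transformations.
\end{proof}

\begin{lem}\label{lem nearby}
Let $u'=\exp(\xi)u$, with $\xi$ a section of $\ad Q$. Let $\tau:[0,\ell]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $\ell$. Then $U(q,t)=(\exp(\tau(t)\xi)q,t)$ defines an isomorphism $P_u\to P_{u'}$. Consequently $\fG_f(P)$ is open and closed in $\fG_f$.
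\end{lem}
\begin{proof}
The map $U$ fixes $(q,0)$, sends $(u(q),\ell)$ to $(u'(q),\ell)$, and is independent of $t$ near both ends. Any $u'$ uniformly close to $u$ has the form $\exp(\xi)u$.
\end{proof}

\section{The charge and proof of statements 1 and 3}\label{section charge}
We recall the form of the equations from \cite[Section 3]{Wang}. For $Y=X$ we have $\star\phi_N=\frac12\omega^2-dt\wedge\im\Omega$. Hence $\star(F_A\wedge\star\phi_N)=\mu\,dt$ is equivalent to
\begin{equation}\label{equ G2 split}
F_Y\lrcorner\,\omega=\mu,\qquad F_Y\wedge\im\Omega=\tfrac12E_A\wedge\omega^2 .
\end{equation}
After applying the almost complex structure, the second equation becomes
\begin{equation}\label{equ flow}
F_Y\wedge H=-\star_YE_A .
\end{equation}
For $Y=M$, the $Spin(7)$-instanton equation is equivalent to \eqref{equ flow} alone.

\begin{proof}[\textbf{Proof of Theorem \ref{Thm main}, statements 1 and 3}]
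The form $\langle F_Y\wedge F_Y\rangle\wedge H$ vanishes, because it has top degree on $N$ and contains no $dt$. So for every connection
\begin{equation}\label{equ charge formula}
\kappa(P)=-\int_Ndt\wedge\langle E_A\wedge F_Y\rangle\wedge H .
\end{equation}
For an instanton, \eqref{equ flow} turns this into $\kappa(P)=\|E_A\|_{L^2}^2$. When $E_A=0$, the equations above say exactly that each slice is Hermitian Yang-Mills with slope $\mu$, respectively a $G_2$-instanton. Statement 1 now follows from Lemma \ref{lem iso} in all three cases.

If $H$ is exact on $Y$, its coexact primitive is invariant under the isometry $f$. Thus $H$ is exact on $N$, and $\kappa(P)=0$.

Finally let $d\Omega=0$. By \eqref{equ G2 split}, an instanton satisfies
\[\langle F_A\wedge F_A\rangle\wedge\im\Omega=dt\wedge\langle E_A\wedge E_A\rangle\wedge\omega^2=0,\]
since $E_A$ is a $1$-form and the pairing is symmetric. Applying this to $e^{i\vartheta}\Omega$, we find that an instanton for that phase satisfies
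\[-4\pi^2e^{i\vartheta}\int_Nch_2(P\times_G\C^m)\cup[\Omega]=\|E_A\|_{L^2}^2 .\]
If $E_A\ne0$, then $e^{i\vartheta}$ is determined by a class in the countable set $H^4(N,\mathbb Q)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{Cor examples}}]
In 1 the form $H$ is exact. In 2, choose a harmonic $1$-form whose group of periods is $\Z$. It is parallel, because the metric is Ricci-flat. It defines a fibration over a circle with connected totally geodesic fibers, and these inherit a torsion-free $SU(3)$- or $G_2$-structure. The flow of the dual unit vector field preserves the structure, and we take $f$ to be its return map or the inverse of that map.
\end{proof}

\section{Topology of the moduli: proof of statement 2}\label{section top}
\begin{proof}[\textbf{Proof of Theorem \ref{Thm main}, statement 2}]
By statement 1 and Lemma \ref{lem iso}, the map $\mathfrak I(P)\to\fM_N(P)$ is a bijection. Its inverse is induced by $A\mapsto(A|_{t=0},u_A)$. This is continuous, because solutions of linear ordinary differential equations depend continuously on the coefficients in the uniform norm. In particular $\rho$ is continuous.

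Conversely, let $(B_i,u_i)\to(B,u)$ uniformly. Write $u_i=g_iu$ with $g_i=\exp\xi_i$ and $\xi_i\to0$ uniformly. Since $u_i^*B_i=B_i$,
\[g_i^*B_i=(u^{-1})^*B_i\longrightarrow(u^{-1})^*B=B .\]
Also $g_i^*B_i-g_i^*B\to0$. Hence $g_i^{-1}d_Bg_i=g_i^*B-B\to0$, and therefore $d_B\xi_i\to0$ uniformly. The isomorphisms $U_i:P_u\to P_{u_i}$ of Lemma \ref{lem nearby} then satisfy
\[U_i^*A_{B_i,u_i}=\exp(\tau\xi_i)^*B_i+\tau'\xi_i\,dt\longrightarrow A_{B,u}\]
uniformly. So the bijection is a homeomorphism.

The space $\fM_N(P)$ is Hausdorff. Indeed, if $g_i^*A\to A'$ uniformly, then the $g_i$ are bounded in $C^1$. A subsequence converges uniformly to a weak solution of $g^*A=A'$, and this solution is smooth by bootstrapping. The set $S_B=\{u\in\fG_f(P):u^*B=B\}$ is compact, since by Lemma \ref{lem nearby} it is empty or closed in a coset of the compact group $\Gamma_B$. Hence the continuous bijection $S_B/\Gamma_B\to\rho^{-1}[B]$ is a homeomorphism.

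If $f=id$ and $B$ is irreducible, then $u\in Z(G)$, on which $\fG$ acts trivially. This gives the product decomposition.
\end{proof}

We now justify Remark \ref{Rmk Wang}. For $G=U(m)$ and $f=id$, the group $\Gamma_B$ is a product of unitary groups, so each of its elements is an exponential. By Lemma \ref{lem nearby}, $P_u$ is the pullback of $Q$ for every $u\in\Gamma_B$. For this bundle $\rho$ is therefore onto, its fiber is the space of conjugacy classes of $\Gamma_B$, and $Z(G)\cap\fG_{id}(P)=S^1$. The centralizer of $u$ contains a maximal torus of $\Gamma_B$, so $A_{B,u}$ is irreducible exactly when $B$ is.

\section{Instantons of positive charge: proof of statement 4}\label{section gluing}
Both examples are constructed as $Spin(7)$-instantons. Constants $c,C>0$ are independent of the small gluing parameter $\eps$ and of the parameter $\lambda$ introduced below. We write $\|\cdot\|_p$ for the $L^p$-norm and $L^p_1$ for the Sobolev space with one derivative.

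\subsection*{Two Kummer constructions}
On $T^7=\R^7/\Z^7$ consider, following Joyce \cite[Section 12.2]{Joyce},
\begin{align*}
\phi_0&=dx_{123}+dx_{145}+dx_{167}+dx_{246}-dx_{257}-dx_{347}-dx_{356},\\
\alpha(x)&=(x_1,x_2,x_3,-x_4,-x_5,-x_6,-x_7),\\
\beta(x)&=(x_1,-x_2,-x_3,x_4,x_5,\tfrac12-x_6,-x_7),\\
\gamma(x)&=(-x_1,x_2,-x_3,x_4,\tfrac12-x_5,x_6,\tfrac12-x_7).
\end{align*}
We treat two cases together:
\[\text{(a)}\quad\Gamma=\langle\alpha,\beta\rangle,\qquad\qquad\text{(b)}\quad\Gamma=\langle\alpha,\beta,\gamma\rangle .\]
In both, the listed generators are the only non-trivial elements with fixed points. Their fixed sets are disjoint unions of $3$-tori, and each torus is preserved only by the identity and the generator that fixes it. So for some $\delta>0$ the singular set of $T^7/\Gamma$ has disjoint neighborhoods $T^3\times\{y\in\C^2:|y|<2\delta\}/\pm1$.

In case (a), put $z_1=x_2+ix_3$, $z_2=x_4+ix_5$, $z_3=x_6+ix_7$. Then $T^7/\Gamma=S^1\times(T^6/\Gamma)$ and $\phi_0=dx_1\wedge\omega_0+\re\Omega_0$, where $\Omega_0=dz_1\wedge dz_2\wedge dz_3$. In this case we take $y$ to be holomorphic.

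On $(\C^2\setminus0)/\pm1$ put
\[r^4=|y|^4+\eps^4,\qquad\sigma=\im(\bar y\cdot dy)/|y|^2 .\]
The Eguchi-Hanson metric on the resolution $T^*\C P^1$ has K\"ahler form $\frac12d(r^2\sigma)$ and is given by
\[(1-\eps^4r^{-4})^{-1}dr^2+r^2(1-\eps^4r^{-4})\sigma^2+r^2g_{FS},\]
where $g_{FS}$ is the round metric of area $\pi$ on $\C P^1$. Let $M$ be obtained by resolving each of the neighborhoods above. We call the resolved neighborhoods, and their products with a circle, \emph{tubes}. They carry product $G_2$-structures $\phi^{EH}_\eps$, and $|\phi_\eps^{EH}-\phi_0|\le C\eps^4r^{-4}$ for $|y|\ge\eps$.

\begin{prop}\label{prop metric}
The manifold $M$ has torsion-free $G_2$-structures $\phi_\eps$ such that
\[|\phi_\eps-\phi^{EH}_\eps|\le C\eps^2\ \text{ on the tubes},\qquad|\phi_\eps-\phi_0|\le C\eps^2\ \text{ elsewhere},\]
and $\phi_\eps\to\phi_0$ in $C^1_{loc}$ away from the exceptional set.

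In case (a), $M=S^1\times X$ and $\phi_\eps=dx_1\wedge\omega_\eps+\re\Omega_\eps$. Here $X$ is a simply connected Calabi-Yau $3$-fold with holonomy $SU(3)$, and the estimates hold for $\omega_\eps$ and $\Omega_\eps$ separately. In case (b), $M$ is simply connected and has holonomy $G_2$.
\end{prop}
\begin{proof}
Case (a) is proved in the Appendix. In case (b), the fundamental group and holonomy are computed in \cite[Section 12.2]{Joyce}. Let $\phi'_\eps$ be Joyce's closed $G_2$-structure, which interpolates between $\phi^{EH}_\eps$ and $\phi_0$ at a fixed distance from the singular set, with error $O(\eps^4)$. The main theorem of Platt \cite{PlattEst} states that for small $s>0$ and small $\eps$ there is a torsion-free $\phi_\eps$ with
\[\|\phi_\eps-\phi'_\eps\|_{C^0}\le C\eps^{5/2},\qquad\|\phi_\eps-\phi'_\eps\|_{C^{1,s}}\le C\eps^{3/2-s}.\qedhere\]
\end{proof}

Let $N=M\times\R/\Z$, with coordinate $x_0$ on the circle and $t=\ell x_0$. In case (b) the parameter is $\lambda=\ell$. In case (a) it is $\lambda=(\ell,\vartheta)$, and we replace $\Omega_\eps$ and its models by their multiples by $e^{i\vartheta}$. We keep $\lambda$ near the value $\lambda_0$ given by $\ell=1$, $\vartheta=0$.

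The resulting metrics on $N$ are Ricci-flat, with diameter bounded above and volume bounded below. These bounds control the Sobolev and Poincar\'e constants \cite{Gallot}, so
\begin{equation}\label{equ Sobolev}
\|w\|_{8/3}\le C(\|dw\|_2+\|w\|_2).
\end{equation}

By \eqref{equ flow}, the instanton equation is the vanishing of
\[\cE_\lambda(A)=E_A+\star_M(F_M\wedge\psi),\]
a section of $T^*M\otimes\ad P$. We have $\cE_\lambda(A+a)=\cE_\lambda(A)+d^7_Aa+q(a)$, where $d_A^7$ is the linearization and $q$ is a pointwise quadratic map with bounded coefficients. Under the standard identifications $T^*N=S^-$ and $\R\oplus T^*M=S^+$, the operator $D=(d_A^*,d_A^7)$ is the twisted Dirac operator. Put $\cD=D\oplus D^*$. Since the scalar curvature vanishes,
\begin{equation}\label{equ Weitz}
\cD^2=\nabla^*\nabla+\mathcal F,\qquad\mathcal F=\sum_{i<j}e^i\cdot e^j\cdot\ad(F_{ij}).
\end{equation}

\subsection*{The instanton on the orbifold}
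On $T^8=T^7\times\R/\Z$ let
\[\Theta=n_0\,dx_{07}+n_1\,dx_{16}-n_2\,dx_{25}-n_3\,dx_{34},\]
where $n=(1,0,-1,0)$ in case (a) and $n=(3,-1,-1,-1)$ in case (b). Each of $\alpha,\beta,\gamma$ sends $\Theta$ to $-\Theta$.

Let $L'\to T^8$ be the line bundle whose sections are the functions on $\R^8$ with $s(x+v)=e^{-2\pi i\Theta(v,x)}s(x)$ for $v\in\Z^8$. Give it the connection $d+2\pi i\,\Theta(x,dx)$, of curvature $4\pi i\Theta$. The linear part $g'$ of a generator $g$ acts on $L'$ by $s\mapsto\overline{s\circ g'}$. These maps are commuting antilinear involutions, and they preserve the connection.

Let $L$ be the pullback of $L'$ by the map $x\mapsto2x$, which intertwines $g$ with $g'$. Then $\Gamma$ acts on $L$, the generators acting antilinearly. In case (a) we add $\pi i\,dx_6$ to the connection. It stays invariant, since $\alpha$ and $\beta$ reverse $dx_6$.

Put $V_0=\R e\oplus L$, and let each generator act by $-1$ on $e$. This is a $\Gamma$-equivariant $SO(3)$-bundle with an invariant connection $A_0$. Identifying $\ad V_0$ with $V_0$, we have $F_{A_0}=16\pi\,\Theta\otimes e$. Define
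\[K=\mathrm{span}(dx_6\otimes e,\ dx_7\otimes e)\ \text{ in case (a)},\qquad K=\mathrm{span}(dx_7\otimes e)\ \text{ in case (b)}.\]

\begin{lem}\label{lem orbifold}
\begin{enumerate}
\item Along each torus $\Sigma\subset T^8$ fixed by a generator, $V_0$ has a parallel orthonormal frame in which the generator acts as $\mathrm{diag}(1,-1,-1)$.
\item For the flat structures, $\lambda\mapsto\cE_\lambda(A_0)$ is a diffeomorphism from a neighborhood of $\lambda_0$ onto a neighborhood of $0$ in $K$.
\item Let $D_0$ be the operator of $A_0$ at $\lambda_0$. The $\Gamma$-invariant part of $\ker D_0^*$ is $K$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The fixed vectors in $L|_\Sigma$ form a parallel real line bundle. It is pulled back from a fixed torus of $g'$ by a map that is multiplication by $2$ on $\pi_1$, so it is trivial. If $e_1$ is a unit section, then $(e_1,ie_1,e)$ is the required frame.

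2. We have $\star(dx_{ij}\wedge\psi)=\iota_{\partial_j}\iota_{\partial_i}\phi$. So $\cE_\lambda(A_0)$ equals
\[16\pi\big[(\ell^{-1}-\cos\vartheta)\,dx_7-\sin\vartheta\,dx_6\big]\otimes e\ \text{ in (a)},\qquad48\pi(\ell^{-1}-1)\,dx_7\otimes e\ \text{ in (b)}.\]

3. The operator preserves the splitting $\R e\oplus L$. On $\R e$ the kernel consists of the constant elements of $(\R\oplus\R^7)\otimes e$. Such an element is invariant when every generator reverses its coefficient, which gives $K$. It remains to show that $D_0^*$ has no kernel on $S^+\otimes L$.

In case (a), $\iota_{\partial_6}\Theta=0$, so $\nabla_6$ commutes with all the other $\nabla_j$. The holonomy around the $x_6$-circles is $-1$. Hence $\|\cD v\|_2^2\ge\|\nabla_6v\|_2^2\ge\pi^2\|v\|_2^2$.

In case (b), we apply $\|\nabla_iv\|_2^2+\|\nabla_jv\|_2^2\ge|\langle[\nabla_i,\nabla_j]v,v\rangle_{L^2}|$ to the four coordinate planes in $\Theta$. This gives
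\[\|\nabla v\|_2^2\ge16\pi\sum_j|n_j|\,\|v\|_2^2=96\pi\|v\|_2^2 .\]
Let $c_0,\dots,c_3$ be Clifford multiplication by $dx_{07}$, $dx_{16}$, $-dx_{25}$, $-dx_{34}$. They commute, and $c_j^2=-1$. The differences of these forms solve the instanton equation, so they lie in $\mathfrak{spin}(7)$, and all $c_j$ agree on the invariant spinor in $S^+$. The product $c_0c_1c_2c_3$ is scalar on $S^+$, and therefore equals $c_0^4=1$ there.

It follows that the eigenvalues of $\mathcal F$ on $S^+\otimes L$ have the form $16\pi(\pm n_0\pm n_1\pm n_2\pm n_3)$ with an even number of minus signs. They are $0$ and $\pm64\pi$. By \eqref{equ Weitz}, $\|D_0^*v\|_2^2\ge32\pi\|v\|_2^2$.
\end{proof}

For $k\in K$ with $|k|\le\eps^{1/2}$, let $\lambda(k)$ be the parameter with $\cE_{\lambda(k)}(A_0)=k$. From now on $\lambda=\lambda(k)$ for such a $k$.

\subsection*{The approximate instanton}
Odd functions on $\C^2\setminus0$ are the sections of a flat line bundle over $(\C^2\setminus0)/\pm1$. With the connection $d+i\eps^2r^{-2}\sigma$, it extends to a smooth line bundle $\mathcal R$ over $T^*\C P^1$. Indeed, in the frame $\bar y_1/|y_1|$ the connection form is
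\[i(\eps^2r^{-2}-1)\sigma+i(\sigma-d\arg y_1).\]
The first term is a smooth multiple of the smooth form $|y|^4\sigma$, and the second comes from the chart $y_1\ne0$ of $\C P^1$. The other chart is the same. The curvature is $i$ times
\begin{equation}\label{equ EH curvature}
d(\eps^2r^{-2}\sigma)=2\eps^2r^{-4}(e^{34}-e^{12}),\qquad e^{12}=r\,dr\wedge\sigma,\quad e^{34}=r^2\omega_{FS}.
\end{equation}
This form is anti-self-dual. So it solves the instanton equation of the product structure on a tube, for every $\lambda$.

Extend the frame of Lemma \ref{lem orbifold}.1 off $\Sigma$ by radial parallel transport. In this frame $A_0=d+\nu$, with $\nu$ smooth and $|\nu|\le C|y|$. The frame identifies $V_0/\Gamma$ with $\R\oplus\mathcal R$ over $y\ne0$. This extends $V_0/\Gamma$ to an $SO(3)$-bundle $V\to N$, whose frame bundle we call $P$.

Fix a smooth cutoff $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[\frac32,\infty)$. Let $\eta=1-\chi(|y|/\eps)$ on the tubes and $\eta=1$ elsewhere. Let $I$ generate the rotations of $\mathcal R$. Define
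\[A_\eps=d+\chi(|y|/\delta)\,\eps^2r^{-2}\sigma\otimes I+\eta\,\nu\ \text{ on the tubes},\qquad A_\eps=A_0\ \text{ elsewhere}.\]
From now on $D$, $\cD$ and $\mathcal F$ refer to $A_\eps$. Let $j:K\to\Gamma(S^+\otimes\ad P)$ be the map $jk=\eta k$. Put $W=4\eps^2r^{-4}$ on the tubes and $W=0$ elsewhere.

\begin{lem}\label{lem error}
The operator norm of $\mathcal F$ is at most $W+C$ at every point. The error $err_k=\cE_{\lambda(k)}(A_\eps)-jk$ satisfies $\|err_k\|_5\le C\eps^{4/5}$.
\end{lem}
\begin{proof}
Let $F^{EH}$ be the form \eqref{equ EH curvature} tensored with $I$. On the tubes
\[F_{A_\eps}=F^{EH}+\eta F_{A_0}+O(\eps^2r^{-2}).\]
Indeed, the terms coming from $d\eta$ and $\eta^2-\eta$ are bounded and supported where $r\le2\eps$. The bracket of $\eps^2r^{-2}\sigma\otimes I$ with $\eta\nu$ is $O(\eps^2r^{-3}\cdot r)$. The outer cutoff contributes $O(\eps^2)$.

The operator norm of $\ad I$ is $1$. So, in the product metric, $F^{EH}$ contributes at most $W$ to $\mathcal F$. Passing to the true metric changes this by at most $C\eps^2W\le C$. This proves the first claim.

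By Proposition \ref{prop metric}, $F^{EH}$ contributes $O(\eps^2W)$ to $\cE_\lambda(A_\eps)$, and $\eta F_{A_0}$ contributes $\eta k+O(\eps^4r^{-4}+\eps^2)$. Hence $|err_k|\le C\eps^2r^{-2}$ on the tubes, and $|err_k|\le C\eps^2$ elsewhere. Finally $\int_\eps^\infty(\eps^2r^{-2})^5r^3\,dr\le C\eps^4$.
\end{proof}

\subsection*{Uniform linear estimates}
The potential $W$ is unbounded as $\eps\to0$. The next lemma shows that the scalar Laplacian $\Delta=d^*d$ nevertheless dominates it.

\begin{lem}\label{lem barrier}
There are smooth functions $h=h_\eps$ on $N$, with $dh$ compactly supported in the tubes, such that $C^{-1}\le h\le C$, $|dh|^2\le C(W+1)$, and
\[\Delta h\ge(h+c)W-C\]
for the product metric on the tubes.
\end{lem}
\begin{proof}
Put $\varrho=r^2/\eps^2\in[1,\infty)$. On functions of $\varrho$ we have $\Delta h=-W\varrho\,\big((\varrho^2-1)h'\big)'$. For $h_0=(4\varrho+1)^{-3/4}$,
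\[-\big((\varrho^2-1)h_0'\big)'=\frac{3(\varrho^2+2\varrho+7)}{(4\varrho+1)^{11/4}},\qquad
\Delta h_0-Wh_0=W\,\frac{\varrho(3\varrho^2-10\varrho+13)-1}{(4\varrho+1)^{11/4}} .\]
Since $3\varrho^2-10\varrho+13\ge14/3$, the last fraction is positive on $[1,\infty)$. It tends to infinity with $\varrho$, so it is at least $2c$ for some $c>0$. Also $|dh_0|^2\le C\eps^{-2}\varrho^{-5/2}\le CW$.

Take $h=c+\chi(|y|/\delta)h_0$. Where $|y|\le\delta$ we have $\Delta h\ge(h+c)W$. Where $|y|\geq\delta$, the quantities $W$, $dh$ and $\Delta h$ are bounded.
\end{proof}

\begin{prop}\label{prop estimate}
For small $\eps$, every smooth section $a$ of $(S^+\oplus S^-)\otimes\ad P$ satisfies
\[\|\nabla a\|_2\le C(\|\cD a\|_2+\|a\|_2),\qquad\|a\|_{10}\le C(\|\cD a\|_5+\|a\|_2).\]
\end{prop}
\begin{proof}
Let $p\in\{2,8\}$, $b=\cD a$ and $w=|a|/h$. By Kato's inequality, $Z=|\nabla a|^2-\big|d|a|\big|^2\ge0$ almost everywhere. Pairing \eqref{equ Weitz} with $w^{p-2}a$ gives
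\begin{equation}\label{equ test}
\int\langle b,\cD(w^{p-2}a)\rangle=\int\langle\nabla a,\nabla(w^{p-2}a)\rangle+\int w^{p-2}\langle\mathcal Fa,a\rangle .
\end{equation}
Substituting $|a|=hw$, we find
\begin{align*}
\langle\nabla a,\nabla(w^{p-2}a)\rangle&=w^{p-2}Z+\langle d(hw),d(hw^{p-1})\rangle\\
&=w^{p-2}Z+(p-1)h^2w^{p-2}|dw|^2+\langle dh,d(hw^p)\rangle .
\end{align*}
To integrate the last term, we pass to the product metric on the tubes, integrate by parts, and use Lemma \ref{lem barrier}. The change of metric costs at most $C\eps^2\int|dh|\,|d(hw^p)|+C\eps^2\int(W+1)w^p$. As $\eps^2W\le4$ and $\eps|dh|\le C$, we obtain
\[\int\langle dh,d(hw^p)\rangle\ge\int(h+c)hWw^p-C\int w^p-C\eps\int w^{p-2}|dw|^2 .\]
By Lemma \ref{lem error}, the last term of \eqref{equ test} is at least $-\int(W+C)h^2w^p$. The two terms $h^2Ww^p$ cancel. So for small $\eps$ the right side of \eqref{equ test} is at least
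\[c\int w^{p-2}\big(Z+|dw|^2+Ww^2\big)-C\int w^p .\]
The bound on $dh$ gives $|\nabla a|^2\le Z+C|dw|^2+C(W+1)w^2$. On the left side of \eqref{equ test}, we have $|\cD(w^{p-2}a)|\le Cw^{p-2}(|\nabla a|+|dw|)$. Young's inequality now yields
\[\int w^{p-2}\big(|\nabla a|^2+|dw|^2\big)\le C\int\big(w^{p-2}|b|^2+w^p\big).\]
For $p=2$ this is the first estimate. For $p=8$, we apply \eqref{equ Sobolev} to $w^4$ and use H\"older's inequality:
\[\|w\|_{10}^8\le C\|w\|_{32/3}^8\le C\big(\|w\|_{10}^6\|b\|_5^2+\|w\|_8^8\big).\]
Hence $\|w\|_{10}\le C(\|b\|_5+\|w\|_8)$. Interpolating $L^8$ between $L^2$ and $L^{10}$ gives the second estimate.
\end{proof}

By density the second estimate extends to $a\in L^5_1$.

\begin{prop}\label{prop inverse}
For small $\eps$, the map $L^5_1\oplus K\to L^5$, $(a,k')\mapsto Da+jk'$, has a linear right inverse $R_k$. It depends continuously on $k$, and $(a,k')=R_kb$ satisfies
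\[\|a\|_{10}+|k'|\le C\|b\|_5 .\]
\end{prop}
\begin{proof}
We first claim that sections $v$ of $S^+\otimes\ad P$ satisfy
\begin{equation}\label{equ coercive}
\|v\|_2\le C\big(\|D^*v\|_2+|j^*v|\big).
\end{equation}
Otherwise there are $\eps_i\to0$, parameters $\lambda_i\to\lambda_0$, and sections $v_i$ with $\|v_i\|_2=1$ and $\|D^*v_i\|_2+|j^*v_i|\to0$. By Proposition \ref{prop estimate} and \eqref{equ Sobolev}, the $v_i$ are bounded in $L^2_1$ and in $L^{8/3}$. The region $|y|<s$ has volume $O(s^4)$, so the $L^{8/3}$ bound prevents the $L^2$-norm from concentrating at the exceptional set.

Away from that set, the structures and connections converge in $C^1_{loc}$. So a subsequence converges, weakly in $L^2_{1,loc}$ and strongly in $L^2_{loc}$, to a non-zero $\Gamma$-invariant $v\in L^2(T^8)$. It satisfies $D_0^*v=0$ off the fixed tori. The cutoffs $\chi(|y|/s)$ tend to $0$ in $L^2_1(T^8)$ as $s\to0$, so $D_0^*v=0$ holds weakly on all of $T^8$. By Lemma \ref{lem orbifold}.3, $v\in K$. But $j^*v_i\to0$ gives $v\perp K$. This contradiction proves \eqref{equ coercive}.

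The operator $DD^*+jj^*$ is a finite-rank perturbation of an elliptic operator. It is self-adjoint, and injective by \eqref{equ coercive}, so it is invertible. Put $R_k=(D^*,j^*)(DD^*+jj^*)^{-1}$. For fixed $\eps$, this depends continuously on $k$. If $v=(DD^*+jj^*)^{-1}b$ and $(a,k')=R_kb$, then $\|a\|_2^2+|k'|^2=\langle b,v\rangle_{L^2}$. So \eqref{equ coercive} gives $\|a\|_2+|k'|\le C\|b\|_2$. It remains to apply Proposition \ref{prop estimate} to $Da=b-jk'$.
\end{proof}

\subsection*{Proof of the last part of the main result}
\begin{proof}[\textbf{Proof of Theorem \ref{Thm main} $\mathbb I.4$ and $\mathbb{II}.4$}]
Step 1: solving modulo $K$. Fix a small $\eps$. For $|k|\le\eps^{1/2}$, consider the map on $L^5$ given by
\[b\mapsto-err_k-q(a),\qquad\text{where }(a,k')=R_kb .\]
We have $\|q(a_1)-q(a_2)\|_5\le C(\|a_1\|_{10}+\|a_2\|_{10})\|a_1-a_2\|_{10}$. By Lemma \ref{lem error} and Proposition \ref{prop inverse}, the map is a contraction of a ball of radius $C\eps^{4/5}$, uniformly in $k$. Its fixed point gives $a(k)$ and $k'(k)$, continuous in $k$, with
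\[d_{A_\eps}^*a(k)=0,\qquad\cE_{\lambda(k)}\big(A_\eps+a(k)\big)=j\big(k-k'(k)\big),\qquad|k'(k)|\le C\eps^{4/5}.\]

Step 2: removing the obstruction. For small $\eps$, the map $k\mapsto k'(k)$ sends the ball $|k|\le\eps^{1/2}$ into itself. By Brouwer's theorem it has a fixed point $k$. Then $A=A_\eps+a(k)$ solves $\cE_{\lambda(k)}(A)=0$. The form $a=a(k)$ lies in $L^{10}$, with $10>\dim N$, and $Da+q(a)$ is smooth. So $a$ is smooth by elliptic bootstrapping, and $A$ is a $Spin(7)$-instanton.

Step 3: the charge. Formula \eqref{equ charge formula}, applied to $A_\eps$, reads
\[\kappa(P)=\|E_{A_\eps}\|_2^2-\langle E_{A_\eps},\cE_\lambda(A_\eps)\rangle_{L^2}.\]
Outside the tubes $E_{A_\eps}=16\pi n_0\ell^{-1}dx_7\otimes e$, so $\|E_{A_\eps}\|_2\ge c$. On the other hand $\|\cE_\lambda(A_\eps)\|_2\le C\eps^{1/2}$. Thus $\kappa(P)>0$ for small $\eps$, and $E_A\not\equiv0$. In case (b) this is the instanton required in $\mathbb{II}.4$.

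Step 4: descending to dimension $7$. In case (a) put $s=-x_1$ and $\Omega=-ie^{i\vartheta}\Omega_\eps$. The $Spin(7)$-structure on $N$ can be rewritten as
\[\Psi=ds\wedge(dt\wedge\omega_\eps+\re\Omega)+\big(\tfrac12\omega_\eps^2-dt\wedge\im\Omega\big).\]
This is the product structure on $(X\times S^1_t)\times S^1_s$, where $X\times S^1_t$ has the $G_2$-structure defined by $(\omega_\eps,\Omega)$. Since $n_1=0$, the construction of $P$ is independent of $x_1$. So $P$ is pulled back from $X\times S_t^1$, and its charge in the $s$-direction is zero.

By $\mathbb{II}.1$, $A$ is iso-trivial in the $s$-direction with respect to a $G_2$-instanton $A'$ on $X\times S^1_t$. All the $s$-slices of $A$ are isomorphic to $A'$, so $E_{A'}\not\equiv0$. By $\mathbb I.1$, the bundle of $A'$ has positive charge.

Step 5: irreducibility. Let $A$ now denote either of the two instantons, on $Y\times S^1$ with $Y$ simply connected. Suppose that its holonomy is not all of $SO(3)$. As $A$ is not flat, the holonomy then lies in $O(2)$. On a cover of degree at most $2$, which is again $Y\times S^1$, we have $F_A=F'\otimes e'$ with $e'$ parallel. Instantons for torsion-free structures are Yang-Mills connections, so $F'$ is harmonic. As $b_1(Y)=0$, the K\"unneth formula gives $\iota_{\partial_t}F'=0$. This contradicts $E_A\not\equiv0$.
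\end{proof}

\section{Appendix}
\subsection*{The Calabi-Yau metric in case (a)}
We prove case (a) of Proposition \ref{prop metric}. Let $X$ be the crepant resolution of $T^6/\Gamma$. The form $\Omega_0$ extends to a holomorphic volume form on $X$.

Write $T^6/\Gamma=\C^3/\widetilde\Gamma$. Lift $\alpha$ and $\beta$ to $\C^3$ by the same formulas. The composite of $\alpha$ with any lattice translation in $(z_2,z_3)$ has a fixed point. So does the composite of $\beta$ with any lattice translation in $(z_1,z_3)$. These elements generate $\widetilde\Gamma$. The fundamental group of $\C^3/\widetilde\Gamma$ is the quotient of $\widetilde\Gamma$ by the subgroup generated by elements with fixed points \cite{Armstrong}, so it is trivial. Resolving replaces cones by simply connected spaces, so $\pi_1(X)=1$.

A closed simply connected Ricci-flat K\"ahler manifold is a product of factors with holonomy $SU(n)$, $n\geq 2$, or $Sp(n)$ \cite{Beauville}. In complex dimension $3$ the holonomy must therefore be $SU(3)$.

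On $\delta\le|y|\le2\delta$, the Eguchi-Hanson and flat K\"ahler potentials differ by $O(\eps^4)$ in every $C^n$. Cutting off the difference gives a K\"ahler form $\omega'$ on $X$. It has curvature $O(\eps^{-2})$ and Ricci curvature $O(\eps^4)$, so its Sobolev and Poincar\'e constants are uniformly bounded \cite{Gallot}. By Yau's theorem \cite{Yau} there is a Ricci-flat metric $\omega_\eps=\omega'+i\partial\bar\partial\varphi$, with
\[\omega_\eps^3=(1+s)\,\omega'^3,\qquad\int_X\varphi\,\omega'^3=0 .\]
Here $s$ is $O(\eps^4)$ in every $C^n$, and is constant outside the annuli. The normalized volume form $\Omega_\eps$ is a constant multiple $(1+O(\eps^4))\Omega_0$.

Multiply $\omega'^3-\omega_\eps^3$ by $|\varphi|^{p-2}\varphi$ and integrate by parts. For $p\ge2$ this gives
\[\int\big|d|\varphi|^{p/2}\big|^2\le Cp\,\eps^4\int|\varphi|^{p-1}.\]
The case $p=2$ and the Poincar\'e inequality bound $\eps^{-4}\varphi$ in $L^2$. Moser iteration then gives $\|\varphi\|_\infty\le C\eps^4$.

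Let $\tau=\tr_{\omega_\eps}\omega'$. Since $\omega_\eps$ is Ricci-flat, the Chern-Lu inequality \cite{Lu} gives $\tr_{\omega_\eps}i\partial\bar\partial\log\tau\ge-C_0\eps^{-2}\tau$. Also $\tr_{\omega_\eps}i\partial\bar\partial\varphi=3-\tau$. Hence
\[\tr_{\omega_\eps}i\partial\bar\partial\big(\log\tau-2C_0\eps^{-2}\varphi\big)\ge C_0\eps^{-2}(\tau-6).\]
The maximum principle gives $\tau\le6e^{C\eps^2}$. Together with the volume equation, this shows that $\omega_\eps$ and $\omega'$ are uniformly equivalent.

The rescaled metrics $\eps^{-2}\omega'$ have holomorphic charts of uniform size with uniformly bounded coefficients. In these charts, the Evans-Krylov and Schauder estimates \cite{Siu} bound all derivatives of $\eps^{-2}\omega_\eps$. The equation
\[i\partial\bar\partial\varphi\wedge(\omega_\eps^2+\omega_\eps\wedge\omega'+\omega'^2)=s\,\omega'^3\]
is then a linear, uniformly elliptic equation for $\eps^{-2}\varphi$ with uniformly smooth coefficients. The Schauder estimate bounds the $C^3$-norm of $\eps^{-2}\varphi$ in these charts by $C(\eps^{-2}\|\varphi\|_\infty+\eps^4)\le C\eps^2$. Scaling back, we obtain
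\[|\omega_\eps-\omega'|\le C\eps^2,\qquad|\nabla(\omega_\eps-\omega')|\le C\eps .\]
This completes the proof of Proposition \ref{prop metric}.\qed

\end{document}
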